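\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{Point mass formation and inside-out collapse of gaseous stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a self-gravitating gas after its central density has become infinite. For the radial Euler--Poisson system with adiabatic exponent $\ga\in[1,\frac43)$, we prove that the Larson--Penston and Yahil solutions have a unique shock-free continuation past the blow-up time, in which a point mass proportional to $t^{4-3\ga}$ forms at the origin. We also construct the expansion wave predicted by Shu in 1977, and its polytropic analogues: the singular equilibrium rests for an arbitrary waiting time and then collapses from the inside out, behind a weak discontinuity. For the isothermal gas we prove a comparison principle between infalling solutions with monotone Riemann invariants. In this class the expansion wave is the only way to leave the equilibrium, and it attracts a family of large perturbations that are not self-similar. In particular, there are smooth initial data whose mean accretion rate decreases from the Larson--Penston value to Shu's value.
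\end{abstract}

\section{Introduction}

A spherically symmetric self-gravitating gas obeys the Euler--Poisson system, which we write for $r>0$ as
\begin{equation}\label{EP}
\begin{split}
m_t+um_r&=0,\qquad m_r=r^2\rho,\\
u_t+uu_r+\rho^{\ga-2}\rho_r+\frac{m}{r^2}&=0 .
\end{split}
\end{equation}
Here $u$ is the radial velocity and, in suitable units, $\rho$ is the density and $m(t,r)$ is the mass in the closed ball of radius $r$. The pressure is $\rho^\ga/\ga$. We assume $1\le\ga<\frac43$ and set
\[
n=2-\ga\in(\tfrac23,1],\qquad \kappa=4-3\ga=3n-2>0 .
\]
The case $\ga=1$ is the isothermal gas, the basic model of star formation.

By a \emph{solution} we mean a triple $(\rho,u,m)$ with $\rho>0$ and $m\ge0$ that is locally Lipschitz in $(t,r)$ for $r>0$, up to the initial time, and satisfies \eqref{EP} almost everywhere. Solutions may thus have weak discontinuities, but no shocks. We write $\cU(t)=(m,u)(t,\cdot)$ for the state at time $t$. The limit
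\[
M(t)=\lim_{r\to0}m(t,r)
\]
is a point mass at the origin. By \eqref{EP}, gas that reaches the origin is added to $M$ and continues to attract the rest. The system has the singular equilibrium
\begin{equation}\label{SIS}
u=0,\qquad \rho=A_sr^{-2/n},\qquad M=0,\qquad A_s=(2\kappa/n^2)^{1/n}.
\end{equation}
For $\ga=1$ this is the singular isothermal sphere $m=2r$.

Much is known about the approach to a singularity. Self-similar collapse from smooth data was found numerically by Larson and Penston \cite{La,Pe} for $\ga=1$ and by Yahil \cite{Ya} for $\ga>1$. These solutions were constructed by Guo, Had\v zi\'c and Jang \cite{GHJ} and by the same authors with Schrecker \cite{GHJS}. The radial stability of the first is proved in \cite{GHJS2}, and Sandine \cite{Sa1,Sa2} constructed further profiles. These results end at the blow-up time, when the density is infinite at one point and still $M=0$.

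The star itself forms afterwards, and there are two classical descriptions of this stage. Hunter \cite{Hu} continued the Larson--Penston solution numerically and found $M(t)\approx47\,t$; see \cite{Ya} for $\ga>1$. Shu \cite{Sh} proposed instead that the singular isothermal sphere collapses from the inside out, behind an expansion wave moving at the speed of sound, and computed $M(t)\approx0.975\,t$; see \cite{Ch,SS} for $\ga>1$. Shu's solution became the standard model of protostellar accretion. It is not determined by its initial data, which are in equilibrium, and many other similarity solutions have been computed \cite{WS,TH}. So besides existence there is a question of selection: which of these flows does a gas actually follow? Simulations show an accretion rate that starts high and then declines \cite{Hu,FC}.

The purpose of this article is to prove that both flows exist, and to answer the question of selection for a class of isothermal flows that are not self-similar. The results are Theorems \ref{T1}--\ref{T3}.

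Our starting point is the construction of waiting time solutions at a vacuum boundary by Jang, Liu and Masmoudi \cite{JLM}. They follow an explicit solution up to its sonic point, leave it there along the other branch at the price of a weak discontinuity, and use the explicit solution as a barrier for the remaining connection. Here the equilibrium replaces their simple wave, and the point mass replaces their moving boundary.

We also mention that absorption of mass at the origin was proved in \cite{GHJc} in a different regime, where the flow is close to pressureless collapse; see also \cite{CL}. Self-similar accretion is studied by phase space methods in \cite{Bo}. Without gravity, implosions have been continued past the singular time by a reflected shock \cite{JLS,CCSV}.

\section{Self-similar ODEs and the main results}

We first introduce the class of flows in which the selection problem will be solved, and then the self-similar reduction.

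\subsection{Riemann invariants and monotone infall}

Let $\ga=1$ in this subsection, and put
\[
\varrho=r^2\rho,\qquad R_\pm=u\pm\log\frac{\varrho}{2},\qquad L_\pm=\partial_t+(u\pm1)\partial_r .
\]
Since $\varrho_t+(\varrho u)_r=0$, the system \eqref{EP} gives
\begin{equation}\label{RI}
L_\pm R_\pm=F(r,m):=\frac{2r-m}{r^2},\qquad m_t+um_r=0 .
\end{equation}
A solution is called a \emph{monotone infall} if at every time
\begin{equation}\label{MI}
u\le0,\qquad m\ge2r,\qquad R_+\text{ and }R_-\text{ are nondecreasing in }r .
\end{equation}
We call initial data $(m_0,u_0)$ \emph{admissible with tail $(A,V)$}, where $A\ge2$ and $V\ge0$, if the following hold.
\begin{enumerate}
\item[(a)] $R_\pm(0,\cdot)$ are $C^1$ and nondecreasing on $(0,\infty)$, with bounded derivatives on $[1,\infty)$.
\item[(b)] $(\varrho_0,u_0)\to(A,-V)$ as $r\to\infty$.
\item[(c)] $m_0\ge Ar$, and $(m_0-2r)/r^2$ is nonincreasing.
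\end{enumerate}
We then write $R_\pm^\infty=-V\pm\log(A/2)$. No smallness is required. Two examples with tail $(2,0)$ are the singular isothermal sphere with a seed mass, $(m_0,u_0)=(2r+M_0,0)$, and the same sphere with an inward push, where $m_0=2r$ and $u_0\in C^1$ is nondecreasing and vanishes for large $r$.

\subsection{Scaling invariance and self-similarity}

For every $\ga$ the system is invariant under a scaling with $r\sim|t|^n$. The invariant data are
\begin{equation}\label{data}
\rho(0,r)=Ar^{-2/n},\qquad u(0,r)=-Vr^{1-1/n},\qquad M(0)=0 .
\end{equation}
For both signs of $t$ we use the ansatz
\begin{equation}\label{ansatz}
\rho=t^{-2}P(y),\qquad u=\operatorname{sgn}(t)\,|t|^{n-1}U(y),\qquad m=|t|^\kappa\mu(y),\qquad y=\frac r{|t|^n}.
\end{equation}
Inward motion means $U>0$ when $t<0$, and $U<0$ when $t>0$.

A \emph{collapse solution} is a solution of the form \eqref{ansatz} for $t<0$ that is smooth on $\mathbb R^3$, has positive density and $M=0$, and satisfies
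\begin{equation}\label{collapse}
U>0\ \text{ for }y>0,\qquad U/y\to0\ \text{ and }\ P\asymp y^{-2/n}\ \text{ as }y\to\infty .
\end{equation}
We use the following known result. \emph{A collapse solution exists for each $\ga\in[1,\frac43)$: the Larson--Penston solution for $\ga=1$ \cite[Theorem 1.2]{GHJ}, and the Yahil solution for $\ga>1$ \cite[Theorem 1.3]{GHJS}. The only sonic point of the Larson--Penston solution lies in $2\le y\le3$.}

\subsection{Self-similar ODE}

Set
\[
W=ny-U,\qquad H=P^{\ga-1},\qquad \Delta=W^2-H,\qquad Q=\frac{n\mu}{2yH}.
\]
The sonic points are the zeros of $\Delta$. For either sign of $t$, the first line of \eqref{EP} gives
\begin{equation}\label{mu}
\kappa\mu=y^2PW,\qquad \mu'=\frac{\kappa\mu}W,\qquad W\frac{P'}P=U'+\frac{2U}y-2 .
\end{equation}
In particular $W>0$ and
\begin{equation}\label{P}
P=\Big(\frac{2\kappa Q}{nyW}\Big)^{1/n}.
\end{equation}
The momentum equation reads $-(\ga-1)U-WU'+HP'/P+\mu/y^2=0$. Eliminating $P'$, we obtain
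\begin{equation}\label{ODE}
\Delta\,U'=G,\qquad W\frac{Q'}Q=(3-2\ga)\frac Uy-(\ga-1)U',
\end{equation}
where
\begin{equation}\label{G}
\begin{split}
G&=W\Big(\frac{\mu}{y^2}-(\ga-1)U\Big)-2H\Big(1-\frac Uy\Big)\\
&=\frac{W\mu}{y^2}\Big(1-\frac1Q\Big)-(\ga-1)U\Big(W+\frac{2H}{ny}\Big).
\end{split}
\end{equation}
By \eqref{P}, all these quantities are analytic functions of $(y,U,Q)$. Conversely, a solution of \eqref{ODE} with $W,Q>0$ satisfies \eqref{mu}, as one sees by differentiating \eqref{P}. It therefore gives a solution of \eqref{EP}.

\begin{lemma}\label{special}
The pair $(U,Q)\equiv(0,1)$ solves \eqref{ODE} and represents the equilibrium \eqref{SIS}. It has exactly one sonic point $y_D$, given by $n^2y_D^{2/n}=A_s^{\ga-1}$. For $\ga=1$ we have $y_D=1$.
\end{lemma}

\begin{proof}
The second form of $G$ vanishes. Moreover $W=ny$, and $P=A_sy^{-2/n}$ by \eqref{P}.
\end{proof}

Our first result describes the self-similar flow after the singular time.

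\begin{theorem}\label{T1}
Let $\ga\in[1,\frac43)$, $A\ge A_s$ and $V\ge0$. There are a self-similar solution $\cS_{A,V}$ on $t\ge0$ with data \eqref{data} and a constant $\mu_0=\mu_0(A,V)>0$ such that, for every $t>0$,
\begin{equation}\label{freefall}
M(t)=\mu_0t^{4-3\ga},\qquad u\sim-\sqrt{\frac{2M}r},\qquad \rho\sim\frac{\dot M}{\sqrt{2Mr^3}}\qquad\text{as }r\to0 .
\end{equation}
It has the following properties.
\begin{enumerate}
\item If $(A,V)\ne(A_s,0)$, then $\cS_{A,V}$ is analytic for $r>0$. It is the only solution with these data, self-similar or not.
\item Every collapse solution tends, as $t\uparrow0$, to data \eqref{data} covered by item 1. It therefore has exactly one continuation to $t>0$. The continued solution is analytic on $\mathbb R\times(0,\infty)$ outside the backward sound cone of the singularity, and satisfies \eqref{freefall}. This applies to the Larson--Penston and Yahil solutions.
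\item The expansion wave $\cS:=\cS_{A_s,0}$ equals the equilibrium for $r\ge y_Dt^n$. It is analytic, with $u<0$, for $0<r<y_Dt^n$. Across the sonic curve $r=y_Dt^n$ it is Lipschitz, and $u_r$ jumps from $\frac{5\ga-3}{(\ga+1)t}$ to $0$.
\end{enumerate}
\end{theorem}

Here the backward sound cone is the one given by the outermost sonic point of the collapse solution.

Extend $\cS$ to $t<0$ by the equilibrium. For every waiting time $t_*\ge0$, the flow $\cS(t-t_*)$ is then a solution with data \eqref{SIS}. So uniqueness fails at exactly one point of the quadrant $A\ge A_s$, $V\ge0$.

For $\ga=1$ we write $\mu_*=\mu_0(2,0)$ for Shu's constant, and $\mu_{LP}$ for the constant of the continued Larson--Penston solution.

\begin{theorem}\label{T2}
Let $\ga=1$.
\begin{enumerate}
\item A monotone infall that starts from the singular isothermal sphere either stays at rest forever or equals $\cS(t-t_*)$ for some $t_*\ge0$.
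\item Admissible data with tail $(A,V)$, other than the equilibrium, launch a unique global solution. It is a monotone infall. As $t\to\infty$,
\[
\frac{M(t)}t\to\mu_0(A,V),\qquad \big(t^2\rho,u\big)(t,ty)\to(P,U)(y)
\]
locally uniformly in $y>0$, where $(P,U)$ is the profile of $\cS_{A,V}$. For the tail $(2,0)$, the limit is the expansion wave.
\item If the data in item 2 satisfy $(m_0,u_0)=(2r,0)$ for $r\ge r_0$, then
\[
\mu_*t\le M(t)\le\mu_*t+2r_0\qquad\text{for all }t\ge0 .
\]
\item If $m_0(r)/r$ is nonincreasing for the data in item 2, then $M(t)/t$ is nonincreasing.
\end{enumerate}
\end{theorem}

The two classical models turn out to describe the early and late stages of a single flow.

\begin{theorem}\label{T3}
Let $\ga=1$. There are $T>0$ and a solution on $t\ge-T$ with the following properties. For $-T\le t<0$ it is smooth on $\mathbb R^3$, with bounded positive density and no point mass. For $t>0$ the mean accretion rate $M(t)/t$ is nonincreasing, equals $\mu_{LP}$ for small $t$, and tends to $\mu_*$. The flow converges to the expansion wave as in Theorem \ref{T2}. Moreover,
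\[
2/e\le\mu_*<2<\mu_{LP}.
\]
\end{theorem}

The flows in Theorem \ref{T1} were known from the numerical and asymptotic work cited in the introduction. We know of no earlier proof that the Larson--Penston or Yahil solution continues with a point mass, and of no earlier theorem on convergence to Shu's solution.

The proof of Theorem \ref{T1} rests on one trapping region for \eqref{ODE}, which has the special solution as an edge. Every collapse solution enters this region as $t$ passes through $0$ (Section \ref{S3}). The special solution cannot stay on its boundary beyond the sonic point, and the other branch there is the expansion wave (Section \ref{S4}). Theorem \ref{T2} carries the barrier argument from the ODE to the PDE (Section \ref{S5}). The key observation is that the difference of two monotone infalls, taken at equal enclosed mass, solves a cooperative linear system. The proofs are assembled in Section \ref{S6}.

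\begin{remark}
All statements concern radial flows without shocks. We make no claim about solutions with shocks, such as those computed in \cite{TH}, or about perturbations that violate \textup{(a)--(c)}. The values $0.975$ and $47$ are numerical, and we do not use them.
\end{remark}

\section{Connection from $\mathsf C$ to $\mathsf E$ and $\mathsf B$}\label{S3}

\subsection{Basic phase portrait analysis}

Four places along the trajectories matter:
\begin{itemize}
\item[$\mathsf C$:] the outermost sonic point $y_C$ of a collapse solution, for $t<0$;
\item[$\mathsf E$:] $y=\infty$, which is the time $t=0$;
\item[$\mathsf D$:] the sonic point $(y,U,Q)=(y_D,0,1)$ of the special solution, for $t>0$;
\item[$\mathsf B$:] $y=0$ for $t>0$, where the point mass sits.
\end{itemize}
For $t>0$ we follow trajectories in the direction of decreasing $y$. Define
\[
\cR=\{(y,U,Q):\ y>0,\ U<0,\ Q>1,\ \Delta>0\}.
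\]
Below, $c$ and $C$ denote positive constants.

\begin{lemma}[Trapping]\label{trap}
A solution of \eqref{ODE} that lies in $\cR$ at $y_1$ extends to $(0,y_1]$ and stays in $\cR$, with $U'>0$ and $Q'<0$. On any interval $[y_3,y_2]\subset(0,y_1)$ it stays in a compact subset of $\cR$. This subset depends only on $y_1,y_2,y_3$ and on positive upper and lower bounds for $-U(y_1)$ and $Q(y_1)-1$.
\end{lemma}

\begin{proof}
We work in $[y_3,y_1]$, for as long as the solution is in $\cR$. By \eqref{G} we have $G>0$, so $U'>0$ and $Q'<0$. Hence $U\le U(y_1)$ and $Q\ge Q(y_1)$. Since $W\ge ny_3$, \eqref{mu} shows that $\mu$ lies between two positive constants and that $H\le C$. The two forms of $G$ then give
\[
c\le G\le CW^2 .
\]
The quantity $Z=W^2/H=W^{\ga+1}\big(y^2/(\kappa\mu)\big)^{\ga-1}$ exceeds $1$ and satisfies
\[
W\frac{Z'}Z=(\ga+1)(n-U')+(\ga-1)\Big(\frac{2W}y-\kappa\Big).
\]
Where $Z\le2$ we have $W\le C$ and $U'\ge c/(Z-1)$. So there is $\eta>0$ such that $Z'\le-1$ whenever $Z\le1+\eta$. It follows that
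\[
Z(y)\ge\min\{1+\eta,\ Z(y_1)+y_1-y\}.
\]
Where $Z\ge2$ we have $\Delta\ge W^2/2$, and so $U'\le C$. Thus $W$ is bounded throughout. Then $H\ge c$ by \eqref{mu}, and $Q\le C$. These bounds keep the solution in a compact subset of $\cR$, with the stated uniformity.
\end{proof}

\begin{lemma}[Behavior at $\mathsf B$]\label{atB}
For a solution as in Lemma \ref{trap}, the limit $\mu_0=\mu(0^+)$ is positive, and
\[
U\sim-\sqrt{2\mu_0/y},\qquad P\sim\kappa\sqrt{\mu_0/2}\;y^{-3/2}\qquad\text{as }y\to0 .
\]
\end{lemma}

\begin{proof}
On $(0,y_1]$ we have $c\le|U|\le W\le C|U|$. So $\mu'/\mu$ is bounded and $\mu_0>0$. By \eqref{G}, $U'\ge G/W^2\ge c/(y^2W)$. Hence $-(U^2)'\ge c/y^2$, and $U^2\ge c/y$ for small $y$.

It follows that $W/|U|\to1$ and $P\le Cy^{-3/2}$. Since $\frac32(\ga-1)<1$, we get $yH\to0$. Thus $\Delta/W^2\to1$ and $H(1-U/y)=o(W/y^2)$. The first form of $G$ now gives
\[
-(U^2)'=(2+o(1))\Big(\frac{\mu_0}{y^2}+(\ga-1)|U|\Big).
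\]
As $|U|\le CU^2$, Gronwall's inequality yields $U^2\le C/y$. The last term is therefore $o(y^{-2})$, and $U^2\sim2\mu_0/y$. The formula for $P$ follows from \eqref{mu}.
\end{proof}

\subsection{Connection from $\mathsf C$ to $\mathsf E$}

Near $t=0$ we use the variable $z=t/r^{1/n}=\pm y^{-1/n}$ and write
\[
\rho=r^{-2/n}\hat\rho(z),\qquad u=r^{1-1/n}\hat u(z).
\]
Then $z\hat u=U/y$ and $Q=\frac n{2\kappa}\hat\rho^{\,n}(n-z\hat u)$. The self-similar equations become
\begin{equation}\label{zODE}
\begin{split}
(n-z\hat u)\hat\rho_z-z\hat\rho\,\hat u_z&=3(\ga-1)\hat\rho\hat u,\\
(n-z\hat u)\hat u_z-z\hat\rho^{\,\ga-2}\hat\rho_z&=(\ga-1)\hat u^2+2\hat\rho^{\,\ga-1}(1-Q).
\end{split}
\end{equation}
This system is regular at $z=0$. For $A>0$ it has a unique local solution with $(\hat\rho,\hat u)(0)=(A,-V)$. That solution is analytic, and $Q=(A/A_s)^n$ at $z=0$.

\begin{lemma}\label{CtoE}
A collapse solution has a limit $(A,-V)=\lim_{z\uparrow0}(\hat\rho,\hat u)$. It satisfies $A\ge A_s$, $V\ge0$ and $(A,V)\ne(A_s,0)$. If $\ga=1$, then also
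\begin{equation}\label{LPtail}
A>2,\qquad V\ge y_C-1,\qquad V\ge\log(A/2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{collapse}, $\hat\rho\asymp1$ and $z\hat u\to0$. Solving \eqref{zODE} for the derivatives, we find for small $|z|$ that
\[
|\hat u_z|+|\hat\rho_z|\le C(1+\hat u^2)\le C+\frac{|\hat u|}{4|z|}.
\]
Hence $|\hat u|\le C|z|^{-1/4}$, both derivatives are integrable, and the limit exists. Clearly $A>0$ and $V\ge0$. If $(A,V)=(A_s,0)$, uniqueness for \eqref{zODE} would give $U=0$ for large $y$, contrary to \eqref{collapse}.

Since $\Delta<0$ at $y=0$ and $\Delta\to\infty$, there is a largest sonic point $y_C$. We have $G(y_C)=0$ because $U$ is smooth.

Let $\ga>1$. Since $U>0$, \eqref{G} gives $Q(y_C)>1$. At a first point $y>y_C$ with $Q=1$ we would have $G<0$. Then $U'<0$ and $Q'>0$ by \eqref{ODE}, which is impossible. Thus $Q>1$ for $y>y_C$, and $A\ge A_s$.

Let $\ga=1$. At $y_C$ we have $W=Q=1$, $U=y_C-1$ and $\varrho=2y_C$. By \eqref{ODE}, $Q'>0$, so $A>2$. It also follows that $U'>0$ for $y>y_C$, so $V\ge y_C-1$. Finally, for $t<0$ equation \eqref{RI} reads $(W+1)R_+'=2(1-Q)/y$, which is negative for $y>y_C$. Therefore
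\[
-V+\log(A/2)\le R_+(y_C)=1-y_C+\log y_C\le0 .\qedhere
\]
\end{proof}

\subsection{Continuation through $\mathsf E$ to $\mathsf B$}

\begin{lemma}\label{EtoB}
Let $A\ge A_s$, $V\ge0$ and $(A,V)\ne(A_s,0)$. For $z>0$, the solution of \eqref{zODE} with initial value $(A,-V)$ extends to a solution of \eqref{ODE} that lies in $\cR$ for all $y\in(0,\infty)$.
\end{lemma}

\begin{proof}
For large $y$ we have $W\sim ny$ and $H=O(1)$, so $\Delta>0$. By Lemma \ref{trap}, it suffices to show that $\hat u<0$ and $Q>1$ for small $z>0$. This is clear if $V>0$ and $A>A_s$. If $V=0$, then $Q>1$ at $z=0$, and \eqref{zODE} gives $\hat u_z(0)<0$. If $A=A_s$, then $V>0$, and
\[
\partial_z\log Q\big|_{z=0}=-3(\ga-1)V+\frac Vn=\frac{3n^2-3n+1}{n}\,V>0 .\qedhere
\]
\end{proof}

\section{Connection from $\mathsf D$ to $\mathsf B$}\label{S4}

The data $(A_s,0)$ launch the special solution. It runs along an edge of $\cR$ from $\mathsf E$ to $\mathsf D$, and beyond $\mathsf D$ it has $\Delta<0$. We now find the second branch at $\mathsf D$. Put
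\[
W_D=ny_D,\qquad s_*=\frac{5\ga-3}{\ga+1},\qquad d=|y-y_D|+|U|+|Q-1| .
\]

\begin{lemma}\label{ric}
Along a solution of \eqref{ODE} in $\cR$ near $\mathsf D$, the slope $J=U'$ satisfies
\begin{equation}\label{Ric}
\Delta\,J'=(\ga+1)W_D\,J(J-s_*)+O\big(d\,(1+J)^2\big),
\end{equation}
with a constant that does not depend on the solution.
\end{lemma}

\begin{proof}
At $\mathsf D$ we have $H=W_D^2$. From \eqref{P} and \eqref{G}, the partial derivatives in $(y,U,Q)$ at this point are
\begin{align*}
\Delta_y&=2W_D,& \Delta_U&=-\Big(2+\frac{\ga-1}n\Big)W_D,& \Delta_Q&=-\frac{\ga-1}nW_D^2,\\
G_y&=0,& G_U&=-3(\ga-1)W_D,& G_Q&=2W_D^2 .
\end{align*}
Up to errors $O(d(1+J))$, \eqref{ODE} gives $Q'=-(\ga-1)J/W_D$, and hence
\[
\Delta'=W_D\big(2-(\ga+1)J\big),\qquad G'=-5(\ga-1)W_DJ .
\]
Substitute these into $\Delta J'=G'-J\Delta'$.
\end{proof}

The root $J=0$ belongs to the special solution. For $\ga=1$ the branch $J=s_*$ is tangent to the sonic surface, so linearization alone does not produce it. The following argument covers all $\ga$ at once.

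\begin{lemma}\label{DtoB}
There is a solution of \eqref{ODE} that lies in $\cR$ for $0<y<y_D$ and satisfies $(U,Q,U')\to(0,1,s_*)$ as $y\uparrow y_D$.
\end{lemma}

\begin{proof}
Start from $(U,Q)=(-\ep,1+\ep^2)$ at $y=y_D$. For small $\ep>0$ we have $\Delta\ge c\ep$ and $G\le C\ep$ there. So this point is in $\cR$, and $J(y_D)\le K$ for some $K\ge2s_*$ independent of $\ep$. By Lemma \ref{trap} the solution stays in $\cR$ on $(0,y_D]$.

Write $\xi=y_D-y$. By \eqref{Ric}, $J'>0$ whenever $J=K$ and $d$ is small. Thus $J\le K$ persists as $y$ decreases, for as long as $d$ is small. This bound in turn gives $d\le C(\ep+\xi)$. Both bounds therefore hold on an interval $0\le\xi\le\xi_0$ that does not depend on $\ep$.

Since $\Delta$ is nonincreasing in $Q$, on this interval
\[
0<\Delta(y,U,1)\le-c\xi+C|U| .
\]
Together with the equation for $Q$, this gives
\begin{equation}\label{low}
-U\ge c\xi,\qquad Q-1\ge c\xi^2 .
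\end{equation}
By the uniformity in Lemma \ref{trap}, a subsequence converges as $\ep\to0$ to a solution in $\cR$ on $(0,y_D)$. For $\xi\le\xi_0$, the limit satisfies \eqref{low}, $0<J\le K$ and $d\le C\xi$.

In particular $0<\Delta\le C\xi$, so $\tau=\int dy/\Delta$ tends to $+\infty$ as $y\uparrow y_D$. By \eqref{Ric},
\[
\frac{dJ}{d\tau}=(\ga+1)W_D\,J(J-s_*)+o(1).
\]
Fix a small $\eta>0$. If $J\ge s_*+\eta$ at a sufficiently large $\tau$, then $J$ later exceeds $K$, which is impossible. If $J\le s_*-\eta$ at a sufficiently large $\tau$, then eventually $J\le\eta$, which contradicts \eqref{low}. Hence $J\to s_*$.
\end{proof}

We define $\cS_{A,V}$ by Lemma \ref{EtoB} when $(A,V)\ne(A_s,0)$. We define $\cS=\cS_{A_s,0}$ by the special solution for $y\ge y_D$ and by Lemma \ref{DtoB} for $y<y_D$.

\begin{remark}\label{ssMI}
For $\ga=1$, every $\cS_{A,V}$ is a monotone infall. Indeed $U\le0$ and $Q=\mu/(2y)\ge1$. In $\cR$ we have $W>1$, and \eqref{RI} reads $(W\mp1)R_\pm'=2(Q-1)/y>0$. On the special solution $R_\pm=0$. Moreover $W\ge1$ for all $y$, so \eqref{mu} gives
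\begin{equation}\label{mu0}
e^{-y}\mu(y)\le\mu_0<\mu(y)\qquad\text{for all }y>0 .
\end{equation}
\end{remark}

\section{Self-similar solutions as barriers}\label{S5}

We will use the following fact without comment. Let $f$ and $\lambda$ be locally Lipschitz, let $g$ be continuous, and suppose $f_t+\lambda f_r\le g$ almost everywhere. Then the integrated inequality holds along every curve $\dot r=\lambda$. This follows from Fubini's theorem and continuity, because the flow is locally bi-Lipschitz.

\subsection{Backward characteristics}

Call a solution on $t\ge0$ \emph{determined} if, from every point, both backward characteristics $\dot r=u\pm\rho^{(\ga-1)/2}$ reach $t=0$ within a compact subset of $\{r>0\}$. They then bound a compact \emph{backward triangle}. Characteristics and particle paths cannot leave this triangle as $t$ decreases.

\begin{lemma}\label{uniq}
Let $\cT$ be a backward triangle of a determined solution. Any solution with the same data on the base of $\cT$ agrees with it in $\cT$. For $(A,V)\ne(A_s,0)$, the solution $\cS_{A,V}$ is determined.
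\end{lemma}

\begin{proof}
Let $h'(\rho)=\rho^{(\ga-3)/2}$. In the unknowns $Y=(u+h,u-h,m)$, the system takes the diagonal form
\[
\partial_tY_i+\lambda_i(Y)\partial_rY_i=f_i(r,Y),
\]
with smooth coefficients and speeds $u\pm\rho^{(\ga-1)/2}$ and $u$. A second solution $\tilde Y$ is Lipschitz on $\cT$, so
\[
\big|(\partial_t+\lambda_i(Y)\partial_r)(\tilde Y_i-Y_i)\big|\le C|\tilde Y-Y|
\]
there. Gronwall's inequality gives $\tilde Y=Y$.

Along a characteristic of $\cS_{A,V}$ we have $t\dot y=-W\pm\sqrt H<0$. Going backward, $y$ therefore exceeds any bound, and $z$ becomes as small as we wish. For small $z$ we have $|\frac d{dt}r^{1/n}|\le C$. So once $z=t/r^{1/n}$ is small enough, $r^{1/n}$ changes by at most half of its value in the remaining time, and $z$ stays small.
\end{proof}

For the rest of this section $\ga=1$. In a monotone infall we have $m_t\ge0$ and $F\le0$. Thus $M$ is nondecreasing, and each $R_\pm$ is nonincreasing along its own characteristics. Also $|u|$ is nonincreasing in $r$, so the characteristic speeds are bounded on $[0,T]\times[a,\infty)$ for all $a,T>0$.

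\begin{lemma}\label{det}
A monotone infall whose initial state is not the equilibrium has $M(t)>0$ for all $t>0$, and is determined.
\end{lemma}

\begin{proof}
We first show that $M(t)>0$ for $t>0$, and that
\begin{equation}\label{Flow}
-F\ge c/t\qquad\text{for }0<r\le t\ll1 .
\end{equation}

Suppose $u(0,r_1)=-\delta<0$ for some $r_1$. For a short time, both characteristics from $(0,r_1)$ stay in $r>r_1/2$. By monotonicity, $R_\pm\le R_\pm(0,r_1)$ for $r\le r_1/2$, and hence $u\le-\delta$ there. For small $t$ and $r$ it follows that
\begin{equation}\label{push}
m(t,r)\ge m(0,r+\delta t)\ge2r+2\delta t .
\end{equation}
This proves both claims.

Suppose instead that $u(0,\cdot)\equiv0$. Then \eqref{MI} forces $\varrho(0,\cdot)$ to be constant. So $m(0,r)=M(0)+Ar$, with $A\ge2$ and $(M(0),A)\ne(0,2)$. Thus $m-2r\ge cr$ for $r\le1$, which gives \eqref{Flow}. If $u$ vanished identically on an initial time interval, then $\varrho_r=0$ and the momentum equation would give $F=0$, which is false. So the first case applies at arbitrarily small times, and $M(t)>0$ for $t>0$.

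In particular the state is never the equilibrium, so \eqref{Flow} can be applied with any $t_1\ge0$ as the initial time.

Fix $(t_0,r_0)$. The backward $L_-$ characteristic moves outward with bounded speed. The backward $L_+$ characteristic $X$ lies to its left and satisfies $\dot X\le1$. Suppose $X$ approaches $r=0$ as $t\downarrow t_1\ge0$. Then $X(t)\le t-t_1$, and \eqref{Flow} gives
\[
R_+(t,X(t))=R_+(t_0,r_0)-\int_t^{t_0}F\,ds\to+\infty\qquad\text{as }t\downarrow t_1 .
\]
This contradicts $R_+(t,X(t))\le R_+(t,1)$.
\end{proof}

\subsection{The comparison principle}

For a monotone infall, the map $(t,r)\mapsto(t,m)$ is locally bi-Lipschitz onto the relatively open set $\Omega=\{m>M(t)\}$. In the coordinates $(t,m)$, system \eqref{RI} becomes
\begin{equation}\label{Lag}
(\partial_t\pm\varrho\,\partial_m)R_\pm=F(r,m),\qquad \partial_tr=\frac{R_++R_-}2,\qquad \varrho=2e^{(R_+-R_-)/2}.
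\end{equation}
For two states, write $\cU^1\preceq\cU^2$ if $M^1\ge M^2$ and
\[
r^1(m)\le r^2(m),\qquad R^1_\pm(m)\le R^2_\pm(m)\qquad\text{for all }m>M^1 .
\]
Thus $\cU^1$ is the more collapsed state.

\begin{lemma}[Comparison]\label{comp}
Let $\cU^1$ and $\cU^2$ be monotone infalls with $\cU^1(0)\preceq\cU^2(0)$. If $\cU^1(0)$ is not the equilibrium, then $\cU^1(t)\preceq\cU^2(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Fix a point of $\Omega^1$. By Lemma \ref{det}, its backward triangle for $\cU^1$ is a compact set $\cT\subset\Omega^1$. The base of $\cT$ lies in $\Omega^2$. Let $\cT_s=\cT\cap\{t\le s\}$, and suppose that $\cT_s\subset\Omega^2$.

On $\cT_s$, put $\phi_\pm=R_\pm^2-R_\pm^1$ and $\phi_0=r^2(t,m)-r^1(t,m)$. Both radii are at most $m/2$, and $\partial_rF=2(m-r)/r^3>0$ in that range. Hence
\[
F^2-F^1=k\phi_0,\qquad \varrho^2-\varrho^1=b\,(\phi_+-\phi_-),
\]
where the superscripts label the solutions and $k,b\ge0$ are bounded. Subtracting the two copies of \eqref{Lag} gives
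\begin{equation}\label{coop}
(\partial_t\pm\varrho^1\partial_m)\phi_\pm=b\,(\partial_mR^2_\pm)(\phi_\mp-\phi_\pm)+k\phi_0,\qquad \partial_t\phi_0=\frac{\phi_++\phi_-}2 .
\end{equation}
The coefficients $\partial_mR_\pm^2$ are bounded, and they are nonnegative by \eqref{MI}.

Let $N(t)$ be the maximum of the negative parts of $\phi_+,\phi_-,\phi_0$ over the section of $\cT_s$ at time $t$. Wherever one of these functions is negative, its right-hand side in \eqref{coop} is at least $-CN(t)$. Integrating along the characteristics of $\cU^1$ and the lines of constant $m$, we get $N(t)\le C\int_0^tN$. Hence $N=0$, and the desired inequalities hold on $\cT_s$.

It remains to show that $\cT\subset\Omega^2$. Let $a=\min_\cT r^1>0$. What we have proved gives $m\ge m^2(t,a)$ on $\cT_s$ whenever $\cT_s\subset\Omega^2$. The set $\{m\ge m^2(t,a)\}$ is closed and is contained in the open set $\Omega^2$. So the set of such $s$ is both open and closed, and $\cT\subset\Omega^2$. Since the vertex was arbitrary, $\Omega^1\subset\Omega^2$, that is, $M^1\ge M^2$.
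\end{proof}

We record one more bound. A monotone infall with admissible data of tail $(A,V)$, the equilibrium included, satisfies
\begin{equation}\label{below}
m\ge Ar,\quad R_\pm\le R_\pm^\infty,\qquad\text{that is,}\qquad \cU(t)\preceq\cS_{A,V}(0)\quad\text{for all }t\ge0 .
\end{equation}
The first inequality follows from $m_t\ge0$. The second holds along the characteristics that start at large $r$, and then for all $r$ by monotonicity.

\subsection{Global existence}

Without source terms, it is classical that nondecreasing Riemann invariants prevent shocks \cite{Lax,YN}. Here we must also propagate the monotonicity of the force.

We use the standard local theory for diagonal hyperbolic systems \cite[Chapter 1]{LY}. Bounded $C^1$ data launch a unique $C^1$ solution, which continues as long as its $C^1$ norm is bounded. Its first derivatives satisfy the differentiated equations along characteristics. It is smooth if the data and coefficients are smooth.

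\begin{lemma}\label{exist}
Admissible data launch a global monotone infall. For $a,T>0$, the functions $R_\pm$, their Lipschitz constants and $m/(1+r)$ are bounded on $[0,T]\times[2a,\infty)$. The bounds depend only on $a$, $T$, and bounds for $m_0(a)$ and $\|R_\pm(0,\cdot)\|_{C^1[a,\infty)}$.
\end{lemma}

\begin{proof}
\underline{Step 1: approximation on the whole line.}
For $j\in\mathbb N$, let $\theta_j:\mathbb R\to(0,\infty)$ be smooth and nondecreasing, constant for $r\le0$, and equal to $r$ for $r\ge1/j$. Take $R_\pm(0,\theta_j(r))$ as data. Let $m_0^j=m_0+1/j$ for $r\ge1/j$, and extend it to $\mathbb R$ so that its derivative is the corresponding $\varrho$.

Let $\chi_j$ be smooth, with $0\le\chi_j'\le1$, $\chi_j(s)=s$ for $s\ge-j/8$, and $\chi_j(s)$ equal to a constant $f_j<0$ for $s\le-j/6$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. We solve \eqref{RI} on $\mathbb R$, for the unknowns $(R_+,R_-,m-m_0^j)$, with $F$ replaced by
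\[
F_j=f_j+\zeta(jr)\big(\chi_j(F)-f_j\big).
\]
Both $m_r$ and $\varrho$ solve the continuity equation with the same data, so $m_r=\varrho$. The derivatives $p_\pm=\partial_rR_\pm$ satisfy
\begin{equation}\label{p}
L_\pm p_\pm+\frac{p_++p_-}2\,p_\pm=\frac{d}{dr}F_j ,
\end{equation}
where $\frac d{dr}$ includes the dependence through $m$. For $r>0$ define
\[
E=r^2\frac{dF}{dr}=\frac{2m}r-2-\varrho .
\]
It satisfies
\begin{equation}\label{E}
(\partial_t+u\partial_r)E=-\frac{2um}{r^2}+\varrho\,\frac{p_++p_-}2 .
\end{equation}
By (c), $E\ge0$ initially for $r\ge1/j$.

\underline{Step 2: the signs persist.}
On a compact interval of existence, let $N(t)$ be the supremum over $r$ of $\max\{0,u,-p_+,-p_-\}$, and let $I(t)=\int_0^tN$. In this step constants may depend on $j$ and on the solution.

From $m_t=-u\varrho$ we get $m\ge m_0^j-CI$. Hence $F_j\le CI$, then $R_\pm\le R_\pm^\infty+CI$, and so $u\le CI$.

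Initially $F\le-j/4$ on $[1/j,2/j]$. While $I$ is small, we therefore have $F_j=f_j$ for $r\le2/j$. Also, backward particle paths from $r\ge2/j$ stay in $r\ge1/j$. By \eqref{E}, $E\ge-CI$ for $r\ge2/j$, so $\frac d{dr}F_j\ge-CI$ everywhere. Then \eqref{p} gives $p_\pm\ge-CI$.

Thus $N\le CI$ while $I$ is small, and so $N\equiv0$. We conclude that
\[
u\le0,\qquad p_\pm\ge0,\qquad m\ge m_0^j,\qquad f_j\le F_j\le0,\qquad R_\pm\le R_\pm^\infty,
\]
and
\begin{equation}\label{Ol}
0\le\frac d{dr}F_j\le\frac{2m}{r^3}\mathbf 1_{r\ge2/j},\qquad L_\pm p_\pm\le-\frac{p_\pm^2}2+\frac d{dr}F_j .
\end{equation}
These inequalities bound the $C^1$ norm on bounded time intervals. So the approximate solution is global.

\underline{Step 3: bounds independent of $j$.}
Let $j>2/a$ and $t\le T$. Put $k(t)=|u(t,a)|=\sup_{r\ge a}|u(t,r)|$. Following particle paths backward, and using the monotonicity of $F_j$ in $r$, we find for $r\ge a$ that
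\[
m(t,r)\le C\Big(1+r+\int_0^tk\Big),\qquad |F_j|\le\frac{m(t,a)}{a^2}\le C\Big(1+\int_0^tk\Big).
\]
A backward $L_-$ characteristic from $r>a$ stays in $r>a$. A backward $L_+$ characteristic either does the same or meets $r=a$. At the latest such meeting its speed $u+1$ is nonnegative, so there
\[
R_+=2u-R_-\ge-2-R_-^\infty .
\]
In all cases $R_\pm\ge-C(1+\int_0^tk)$ for $r\ge a$. Gronwall's inequality now bounds $k$, and with it $R_\pm$ and $m/(1+r)$.

A backward characteristic from $r\ge2a$ stays in $r\ge a$ for a time $a$, or until $t=0$. On that stretch \eqref{Ol} gives $L_\pm p_\pm\le-p_\pm^2/2+C$. Hence $p_\pm\le C$ for $r\ge2a$. The equations then bound the time derivatives.

On each compact subset of $\{r>0\}$ we have $F_j=F$ for large $j$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a monotone infall with the given data and the stated bounds.
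\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S6}

\begin{proof}[Proof of Theorem \ref{T1}]
The solutions were defined in Section \ref{S4}, and \eqref{freefall} is Lemma \ref{atB} in the variables $(t,r)$. They are analytic near $t=0$ by \eqref{zODE}, and wherever $\Delta\neq0$ by \eqref{ODE}. Item 1 then follows from Lemmas \ref{EtoB} and \ref{uniq}. Item 2 follows from Lemma \ref{CtoE}, since the solutions for $t<0$ and $t>0$ are the two halves of one solution of \eqref{zODE}. Item 3 follows from Lemma \ref{DtoB}, because $u_r=U'/t$ and $Q'$ is bounded near $y_D$ by \eqref{ODE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\underline{Item 1.}
Suppose the solution does not rest forever. Let $t_*$ be the largest time up to which it is the equilibrium. By Lemma \ref{det}, $\cU(t_*+\eta)$ is not the equilibrium for any $\eta>0$. By \eqref{below},
\[
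\cS(\eta)\preceq\cU(t_*),\qquad \cU(t_*+\eta)\preceq\cS(0).
\]
Lemma \ref{comp} gives
\[
\cS(t-t_*+\eta)\preceq\cU(t)\preceq\cS(t-t_*-\eta)\qquad\text{for }t\ge t_*+\eta .
\]
Letting $\eta\to0$, we obtain $\cU(t)=\cS(t-t_*)$.

\underline{Item 2.}
Existence is Lemma \ref{exist}. Uniqueness follows from Lemmas \ref{det} and \ref{uniq}.

For $\ep\in(0,1]$, let $\cS^\ep$ be the self-similar solution with parameters $(Ae^\ep,V+2\ep)$, and let $\mu_0^\ep$ be its constant. We claim that, as $\ep\to0$,
\begin{equation}\label{cont}
\cS^\ep\to\cS_{A,V}\ \text{ locally uniformly},\qquad \mu_0^\ep\to\mu_0(A,V).
\end{equation}
The data of $\cS^\ep$ are admissible. By uniqueness, $\cS^\ep$ obeys the bounds of Lemma \ref{exist}, uniformly in $\ep$. Any subsequential limit is a monotone infall with data \eqref{data}. It satisfies $r/t-u\ge1$ for all $t>0$, because $W\ge1$. If $(A,V)\ne(2,0)$, the limit is $\cS_{A,V}$ by Lemma \ref{uniq}. If $(A,V)=(2,0)$, the inequality rules out any period of rest, so the limit is $\cS$ by item 1. The convergence of $\mu_0^\ep$ then follows from \eqref{mu0}. This proves \eqref{cont}.

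By (b), there is $m_\ep>M(0)$ such that the data of $\cU$ satisfy
\[
r\ge\frac m{Ae^\ep},\qquad R_\pm\ge R_\pm^\infty-\ep\qquad\text{for }m>m_\ep .
\]
By \eqref{below}, $\cS^\ep$ satisfies the opposite inequalities at all times. Hence $\cS^\ep(T_\ep)\preceq\cU(0)$ for $T_\ep=m_\ep/\mu_0^\ep$. Also $\cU(0)\preceq\cS_{A,V}(0)$. Lemma \ref{comp} yields
\begin{equation}\label{sand}
\cS^\ep(t+T_\ep)\preceq\cU(t)\preceq\cS_{A,V}(t)\qquad\text{for all }t\ge0 .
\end{equation}
In particular $\mu_0t\le M(t)\le\mu_0^\ep t+m_\ep$. By \eqref{cont}, $M(t)/t\to\mu_0$.

In mass coordinates, \eqref{sand} places $r(t,tm)/t$ and $R_\pm(t,tm)$ between the corresponding values of $\cS^\ep$ at $(1+T_\ep/t,m)$ and of $\cS_{A,V}$ at $(1,m)$. Let $t\to\infty$ and then $\ep\to0$. By \eqref{cont}, these functions converge locally uniformly in $m>\mu_0$. Inverting the increasing function $m\mapsto r$ gives the stated convergence in $y$.

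\underline{Item 3.}
The state $\cS(2r_0/\mu_*)$ has point mass $2r_0\ge M(0)$. For $m>2r_0$, the state $\cU(0)$ is the equilibrium. So \eqref{below} gives $\cS(2r_0/\mu_*)\preceq\cU(0)\preceq\cS(0)$. By Lemma \ref{comp},
\[
\cS(t+2r_0/\mu_*)\preceq\cU(t)\preceq\cS(t),
\]
which contains the bounds on $M$.

\underline{Item 4.}
For $\lambda>1$, the functions $r(\lambda t,\lambda m)/\lambda$ and $R_\pm(\lambda t,\lambda m)$ define a monotone infall $\cU^\lambda$ with point mass $M(\lambda t)/\lambda$. Initially $R_\pm$ and $r/m$ are nondecreasing in $m$, so $\cU(0)\preceq\cU^\lambda(0)$. Lemma \ref{comp} gives $M(t)\ge M(\lambda t)/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(A,V)$ be the parameters of the Larson--Penston solution at $t=0$. Let $\psi$ be smooth and nonincreasing, with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Prescribe
\[
R_\pm(0,r)=\psi(r)\big(-V\pm\log(A/2)\big),\qquad M(0)=0 .
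\]
By \eqref{LPtail}, both functions are nondecreasing. The function $\varrho_0=2(A/2)^\psi$ is nonincreasing and at least $2$. The same is then true of its average $m_0/r$, and so $(m_0-2r)/r^2$ is nonincreasing. The data are therefore admissible with tail $(2,0)$, and items 2 and 4 of Theorem \ref{T2} apply for $t\ge0$.

By scaling, the backward triangle of $\cS_{A,V}$ with vertex $(t,r)$, $r\le t$, has its base in $(0,Ct]$. By Lemma \ref{uniq}, our solution equals $\cS_{A,V}$ for $r\le t\le1/C$. Hence $M(t)=\mu_{LP}t$ for small $t$.

For negative times, apply the local theory to the data on $r\ge\frac14$, with unknowns $(R_+,R_-,m-m_0)$. For small $T$ this gives a smooth solution on $[-T,0]\times[\frac12,\infty)$ with bounded $R_\pm$. By finite speed of propagation, it equals the Larson--Penston solution for $\frac12\le r\le\frac34$. We extend it by that solution to $r<\frac12$.

Finally, the expansion wave has $\mu(1)=2$, so \eqref{mu0} gives $2/e\le\mu_*<2$. For $\cS_{A,V}$ we have $u\le-V$ by \eqref{below}. As in \eqref{push}, it follows that $m(t,r)\ge A(r+Vt)$. Since $y_C\ge2$, \eqref{LPtail} gives $\mu_{LP}\ge AV>2$.
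\end{proof}

\end{document}
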